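\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\begin{document}

\title[Degree sequences and vanishing ideals]
{Degree sequences and vanishing ideals\\ over complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Neves and Vaz Pinto on the
vanishing ideal of the toric set parameterized by a complete multipartite graph
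$\K_{\alpha_1,\dots,\alpha_r}$ over a field with $q$ elements. One provides three
families of binomials that generate the ideal. The other states that, for
$r\geq 3$ and $n=\alpha_1+\dots+\alpha_r\geq 4$, the coordinate ring has
Castelnuovo--Mumford regularity
$\max\set{\alpha_1(q-2),\dots,\alpha_r(q-2),\lceil (n-1)(q-2)/2\rceil}$.
Both proofs work with degree sequences modulo $q-1$. The computation of the
regularity uses no generators, no Gr\"obner bases and no previously known cases
or bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

In \cite{RSV}, Renter\'ia, Simis and Villarreal developed an algebraic approach
to evaluation codes on sets parameterized by monomials, with the edges of a
graph as a basic example. Let $K$ be a field with $q$ elements and let $\G$ be
a simple graph with a set $V$ of $n$ vertices and a set $E$ of $s\geq 1$ edges.
The \emph{algebraic toric set} of $\G$ is
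\begin{equation}\label{eq: X}
X=\set{(x_ux_v)_{\set{u,v}\in E}\in\PP^{s-1} : \xx\in (K^*)^V}.
\end{equation}
The forms that are zero on $X$ generate its \emph{vanishing ideal} $I(X)$ in the
polynomial ring $S=K[t_e : e\in E]$.
\smallskip

The Hilbert function of $S/I(X)$ records the dimensions of the associated codes,
and the Castelnuovo--Mumford regularity is the degree at which it stabilizes.
This invariant has been computed one family at a time. It is
$(\max\set{a,b}-1)(q-2)$ for the complete bipartite graph $\K_{a,b}$
(\emph{cf.}~\cite[Corollary~5.4]{GR}), $(k-1)(q-2)$ for a cycle of length $2k$
(\emph{cf.}~\cite[Theorem~6.2]{NVV}) and $\lceil (n-1)(q-2)/2\rceil$ for the
complete graph on $n\geq 4$ vertices (\emph{cf.}~\cite{GRS13}). For the complete
multipartite graph $\G=\K_{\alpha_1,\dots,\alpha_r}$ with $r\geq 3$ and $n\geq 4$,
Neves and Vaz Pinto proved in \cite[Theorem~4.3]{NV} that
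\begin{equation}\label{eq: main}
\reg S/I(X)=\max\set{\alpha_1(q-2),\dots,\alpha_r(q-2),\lceil (n-1)(q-2)/2\rceil}.
\end{equation}
They also found an explicit generating set of $I(X)$, valid for all complete
multipartite graphs \cite[Theorem~3.3]{NV}. We know of no other proof of either
result; the later accounts \cite{MNVV,survey} refer to \cite{NV} for
\eqref{eq: main}.
\smallskip

The proof of \eqref{eq: main} in \cite{NV} takes the case of complete graphs
from \cite{GRS13} and one lower bound from \cite{GRS15}. It then passes to an
Artinian quotient, obtains the other lower bound with a Gr\"obner basis argument,
and obtains the upper bound by rewriting monomials in six subcases. The proof
for the generators starts from a structure theorem of \cite{NVV} and continues
with an induction on edge-colored subgraphs.

Here we prove both theorems in full (Theorems~\ref{thm: generators}
and~\ref{thm: regularity}) by replacing each monomial, seen as a multigraph, by
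its degree sequence. The Hilbert function counts these sequences modulo $q-1$,
and for a complete multipartite graph they are the nonnegative integer solutions
of one equation and $r$ inequalities. Formula \eqref{eq: main} then comes down to
checking that a given integer lies between the two ends of an arithmetic
progression. We assume only two textbook facts: the linear independence of
characters, and the description of the regularity of a finite set of points by
its Hilbert function.
\smallskip

Several ingredients are known, and we include their short proofs.
Lemma~\ref{lemma: characters} contains the binomiality of $I(X)$
\cite[Theorem~2.1]{RSV} and the congruence test of \cite[Lemma~2.3]{NV}.
Lemmas~\ref{lemma: pairing} and~\ref{lemma: same weight} go back to Ohsugi and
Hibi \cite{OH}, who showed that the edge ring of a complete multipartite graph is
of Segre--Veronese type and is defined by quadrics. The pairing in
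Lemma~\ref{lemma: pairing} is the sorting construction of \cite[Chapter~14]{St},
and the choice of vertices in the proof of Theorem~\ref{thm: generators} is an
instance of base exchange in a discrete polymatroid (\emph{cf.}~\cite{HH}). The
two moves on monomials in Section~\ref{sec: generators} are those of \cite{NV},
as is the count behind the lower bound $\alpha_i(q-2)$ (see also
\cite[Proposition~2.7]{MNVV}). What we add is the lifting criterion of
Lemma~\ref{lemma: lifting}, which gives the regularity, and the simultaneous
pairing of Lemma~\ref{lemma: transfer}, which gives the generators.
\smallskip

Section~\ref{sec: prelim} fixes the notation and makes the passage to degree
sequences. Section~\ref{sec: generators} treats the generators and
Section~\ref{sec: regularity} the regularity. These two sections are independent,
so the whole proof of \eqref{eq: main} consists of
Lemmas~\ref{lemma: characters}, \ref{lemma: pairing}, \ref{lemma: lifting} and
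Theorem~\ref{thm: regularity}.

\section{Preliminaries}\label{sec: prelim}

From now on $\G=\K_{\alpha_1,\dots,\alpha_r}$, with $r\geq 2$. Thus $V$ is the
disjoint union of \emph{parts} $P_1,\dots,P_r$, of sizes
$\alpha_1\geq\dots\geq\alpha_r\geq 1$, and two vertices are adjacent exactly when
their parts differ. The variable of the edge $\set{u,v}$ is written $t_{uv}$ or
$t_{vu}$. We put
\[
m=q-1.
\]
\emph{All congruences are modulo $m$}, and for vectors they are taken entry by
entry. For $w\in\NN^V$ and $A\subset V$ we write $w(A)=\sum_{v\in A}w(v)$. The unit
vector of a vertex $v$ is $\eps_v$.

Let $H(d)=\dim_K (S/I(X))_d$. The ring $S/I(X)$ is one-dimensional and
Cohen--Macaulay, because $X$ is finite and no variable has a zero on $X$. Hence
$\reg S/I(X)$ is the least $\ell\geq 0$ such that $H(d)$ is constant for
$d\geq\ell$ (\emph{cf.}~\cite[Theorem~4.2]{Ei}).

\begin{definition}
The \emph{weight} of a monomial $M=t_{u_1v_1}\cdots t_{u_dv_d}$ is the vector
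$\wt M=\sum_{k=1}^d(\eps_{u_k}+\eps_{v_k})\in\NN^V$, that is, the degree sequence
of the multigraph with edges $\set{u_k,v_k}$. For $d\geq 0$, we denote by $W_d$ the
set of weights of the monomials of degree $d$.
\end{definition}

\begin{lemma}\label{lemma: characters}
The number of congruence classes that meet $W_d$ is $H(d)$. The space $I(X)_d$ is
spanned by the differences $M-N$ of monomials of degree $d$ with
$\wt M\equiv\wt N$.
\end{lemma}

\begin{proof}
Substituting $x_ux_v$ for $t_{uv}$ gives a linear map from $S_d$ to the $K$-valued
functions on $(K^*)^V$, with kernel $I(X)_d$. It sends a monomial $M$ to the
character $\xx\mapsto\xx^{\wt M}$. As $K^*$ is cyclic of order $m$, two monomials
give the same character if and only if their weights are congruent. Distinct
characters are linearly independent. So the image has a basis indexed by the
classes that meet $W_d$, and a form lies in the kernel if and only if its
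coefficients add up to zero within each class.
\end{proof}

A \emph{grouped list} for $w\in\NN^V$ is a sequence of vertices in which each $v$
occurs $w(v)$ times and the entries from each part occupy consecutive positions.
Every $w$ has one, with the parts in any prescribed order.

\begin{lemma}\label{lemma: pairing}
A vector $w\in\NN^V$ belongs to $W_d$ if and only if
\begin{equation}\label{eq: W}
w(V)=2d\qquad\text{and}\qquad w(P_i)\leq d\quad\text{for } i=1,\dots,r.
\end{equation}
In this case, for every grouped list $z_1,\dots,z_{2d}$ for $w$, the pairs
$\set{z_k,z_{k+d}}$ are edges and $\prod_{k=1}^d t_{z_kz_{k+d}}$ has weight $w$.
\end{lemma}

\begin{proof}
An edge has two endpoints, at most one of them in $P_i$, so \eqref{eq: W} is
necessary. Conversely, if \eqref{eq: W} holds, each part occupies at most $d$
consecutive positions of a grouped list. Hence $z_k$ and $z_{k+d}$ lie in different
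parts. The product uses every position once, so it has weight $w$.
\end{proof}

\section{Generators of $I(X)$}\label{sec: generators}

Let $J\subset S$ be the ideal generated by the three families of binomials of
\cite{NV}.
\begin{itemize}
\item \emph{Type I}: $t_e^{q-1}-t_f^{q-1}$, for $e,f\in E$.
\item \emph{Type II}: $t_{ux}t_{vy}-t_{uv}t_{xy}$, for each $4$-cycle $u,x,y,v$ of
$\G$.
\item \emph{Type III}: $\prod_{k=1}^p t_{uy_k}^{a_k}-\prod_{k=1}^p t_{vy_k}^{a_k}$,
where $y_1,\dots,y_p$ are $p\geq 2$ distinct common neighbors of two vertices $u$
and $v$, and the integers $1\leq a_k\leq q-2$ have sum $q-1$.
\end{itemize}
We write $M\sim N$ when $M-N\in J$. Whenever the four pairs involved are edges,
\begin{equation}\label{eq: switch}
t_{ux}t_{vy}\sim t_{uv}t_{xy}.
\end{equation}
Indeed, the difference is of type II unless $u=y$ or $v=x$, and then it is zero.
We call an application of \eqref{eq: switch} a \emph{switch}. Next, if
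$y_1,\dots,y_m$ are common neighbors of $u$ and $v$, with repetitions allowed, then
\begin{equation}\label{eq: move}
t_{uy_1}\cdots t_{uy_m}\sim t_{vy_1}\cdots t_{vy_m}.
\end{equation}
Here the difference is of type I if all the $y_k$ are equal, and of type III
otherwise.

\begin{lemma}\label{lemma: same weight}
If $M$ and $N$ are monomials of the same weight, then $M\sim N$.
\end{lemma}

\begin{proof}
We use induction on the common degree, the case of degree $0$ being trivial. If
$M$ and $N$ share a variable, the induction hypothesis applies to its two
cofactors. Since switches preserve weights, it suffices to create a common
variable by switches.

Suppose there is none, and let $t_{uv}$ divide $N$. As the weights are equal, $M$
is divisible by some $t_{ux}$ and some $t_{vy}$, and then $N$ is divisible by some
$t_{yz}$. We have $y\neq u$ because $t_{uv}\nmid M$. So $u,v,y$ are distinct, and
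\[
t_{ux}t_{vy}\mid M,\qquad t_{uv}t_{yz}\mid N .
\]
If $x$ and $y$ are adjacent, a switch creates $t_{uv}$ in $M$. If $u$ and $z$ are
adjacent, a switch creates $t_{vy}$ in $N$. Otherwise $x$ is in the part of $y$ and
$z$ is in the part of $u$. Then $\set{u,y}$, $\set{v,x}$ and $\set{v,z}$ are edges,
and the switches $t_{ux}t_{vy}\sim t_{uy}t_{vx}$ and $t_{uv}t_{yz}\sim t_{uy}t_{vz}$
create $t_{uy}$ in both monomials.
\end{proof}

\begin{lemma}\label{lemma: transfer}
If $M$ and $N$ are monomials with $\wt N=\wt M-m\eps_u+m\eps_v$ for some vertices
$u\neq v$, then $M\sim N$.
\end{lemma}

\begin{proof}
Let $d$ be their common degree. Take a grouped list for $\wt M-m\eps_u\in\NN^V$ in
which the part of $u$ comes first and the part of $v$, if different, comes second.
Insert $m$ blanks right after the (possibly empty) block of the part of $u$.
Filling the blanks with $u$ gives a grouped list for $\wt M$, and filling them with
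$v$ gives one for $\wt N$. Since $m\leq(\wt M)(u)\leq d$, no two blanks are $d$
positions apart. The monomials that Lemma~\ref{lemma: pairing} attaches to the two
lists are therefore
\[
L\,t_{uy_1}\cdots t_{uy_m}\qquad\text{and}\qquad L\,t_{vy_1}\cdots t_{vy_m},
\]
where $y_1,\dots,y_m$ are the entries paired with the blanks and $L$ comes from the
other pairs. They are equivalent to each other by \eqref{eq: move}, and to $M$ and
$N$, respectively, by Lemma~\ref{lemma: same weight}.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.3]{NV}}]\label{thm: generators}
For every complete multipartite graph, $I(X)=J$.
\end{theorem}

\begin{proof}
The two terms of each generator of $J$ have equal degrees and congruent weights.
So, by Lemma~\ref{lemma: characters}, $J\subset I(X)$, and it remains to show that
$M\sim N$ whenever $M$ and $N$ are monomials of degree $d$ with congruent weights
$w$ and $w'$. We use induction on the distance $\sum_{x\in V}|w(x)-w'(x)|$. The case
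$w=w'$ is Lemma~\ref{lemma: same weight}.

Let $w\neq w'$. As $w(V)=w'(V)$, there are vertices $v$ and $u$ with $w(v)<w'(v)$ and
$w(u)>w'(u)$. Both gaps are at least $m$. Fix $v$, let $P$ be its part, and choose
$u$ in $P$ if this is possible. We claim that
\[
w''=w-m\eps_u+m\eps_v\in\NN^V
\]
satisfies \eqref{eq: W}. If $u\in P$, the sums over the parts are unchanged. If
$u\notin P$, only the sum over $P$ grows. In that case $w\leq w'$ on all of $P$, by
the choice of $u$, so $w''(P)=w(P)+m\leq w'(P)\leq d$. This proves the claim, and
$w''$ is the weight of a monomial $M''$ of degree $d$. Now $M\sim M''$ by
Lemma~\ref{lemma: transfer}. Also $M''\sim N$ by induction, since $w''\equiv w'$ and
the distance has dropped by $2m$.
\end{proof}

\section{The regularity of $S/I(X)$}\label{sec: regularity}

For $d\geq 0$, let
\[
C_d=\set{c\in\set{0,\dots,q-2}^V : c(V)\equiv 2d}.
\]
Any $n-1$ entries of $c\in C_d$ can be chosen freely and determine the last one, so
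$C_d$ has $m^{n-1}$ elements. We say that $c\in C_d$ \emph{lifts} if $c\equiv w$ for
some $w\in W_d$. Each element of $W_d$ is congruent to exactly one element of $C_d$.
Hence, by Lemma~\ref{lemma: characters},
\begin{equation}\label{eq: Hilbert}
H(d)=\#\set{c\in C_d : c \text{ lifts}}.
\end{equation}

\begin{lemma}\label{lemma: lifting}
Let $c\in C_d$ and let $d_i$ be the largest integer such that $d_i\leq d$ and
$d_i\equiv c(P_i)$. Then $c$ lifts if and only if
\[
c(P_i)\leq d\quad\text{for all } i\qquad\text{and}\qquad
c(V)\leq 2d\leq d_1+\dots+d_r .
\]
\end{lemma}

\begin{proof}
The vectors $w\in\NN^V$ congruent to $c$ are obtained by adding nonnegative
multiples of $m$ to the entries of $c$. So the inequalities $w(P_i)\leq d$ of
\eqref{eq: W} can be met if and only if $c(P_i)\leq d$ for all $i$. The values of
$w(P_i)$ that meet them are then $c(P_i),\,c(P_i)+m,\,\dots,\,d_i$, and they can be
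chosen independently for different $i$. The resulting values of $w(V)$ are
\[
c(V),\quad c(V)+m,\quad\dots,\quad d_1+\dots+d_r .
\]
By Lemma~\ref{lemma: pairing}, $c$ lifts if and only if $2d$ is one of them. As
$2d\equiv c(V)$, this means that $2d$ lies between the first and the last.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.3]{NV}}]\label{thm: regularity}
If $\G=\K_{\alpha_1,\dots,\alpha_r}$ has $r\geq 3$ parts and $n\geq 4$ vertices, then
\[
\reg S/I(X)=\max\set{\alpha_1(q-2),\dots,\alpha_r(q-2),\lceil (n-1)(q-2)/2\rceil}.
\]
\end{theorem}

\begin{proof}
Recall that $\alpha_1$ is the largest of the $\alpha_i$. We show that all elements
of $C_d$ lift if and only if
\begin{equation}\label{eq: bounds}
d\geq\alpha_1(q-2)\qquad\text{and}\qquad 2d\geq(n-1)(q-2).
\end{equation}
By \eqref{eq: Hilbert}, this says that $H(d)=m^{n-1}$ exactly when $d$ is at least
the stated maximum, which proves the theorem.

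Suppose that all elements of $C_d$ lift. Fix a vertex outside $P_1$ and take the
element $c\in C_d$ that equals $q-2$ at every other vertex.
Lemma~\ref{lemma: lifting} gives $d\geq c(P_1)=\alpha_1(q-2)$ and
$2d\geq c(V)\geq(n-1)(q-2)$.

Conversely, assume \eqref{eq: bounds}. Then
\begin{equation}\label{eq: slack}
(r-2)d\geq(r-1)(q-2).
\end{equation}
For $r=3$ this follows from the first inequality in \eqref{eq: bounds}, because
$n\geq 4$ forces $\alpha_1\geq 2$. For $r\geq 4$ it follows from the second, because
$r-2\geq 2$ and $n\geq r$. Now let $c\in C_d$. For every $i$ we have
$c(P_i)\leq\alpha_i(q-2)\leq d$ and $d_i\geq d-(q-2)$. By \eqref{eq: bounds} and
\eqref{eq: slack},
\begin{gather*}
c(V)\leq n(q-2)\leq 2d+(q-2),\\
d_1+\dots+d_r\geq rd-r(q-2)\geq 2d-(q-2).
\end{gather*}
Both $c(V)$ and $d_1+\dots+d_r$ are congruent to $2d$ modulo $q-1$. Therefore
$c(V)\leq 2d\leq d_1+\dots+d_r$, and $c$ lifts by Lemma~\ref{lemma: lifting}.
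\end{proof}

\begin{remark}
Formula \eqref{eq: Hilbert} and Lemma~\ref{lemma: lifting} determine $H(d)$ in every
degree and for every complete multipartite graph. They also explain why the
triangle is an exception to \eqref{eq: main}. If $c\in C_d$ is chosen with
$c(P_i)\equiv d+1$ for all $i<r$, then $d_i=d-(q-2)$ for these $i$, so $c$ can lift
only if \eqref{eq: slack} holds. Thus all elements of $C_d$ lift if and only if both
\eqref{eq: bounds} and \eqref{eq: slack} hold. For the triangle, \eqref{eq: slack} is
the stronger condition, and it gives the known value $\reg S/I(X)=2(q-2)$.
\end{remark}

\end{document}
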